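\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{A short proof of the formal normal form for perturbations of a
quasi-homogeneous Hamiltonian field with fixed separatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} {\footnotesize E.~Paul obtained a formal normal form for the
plane foliations which perturb a quasi-homogeneous Hamiltonian field and keep its
separatrices. We prove his theorem from Euler's identity and the chain rule. The
conjugacy problem is written as one equation for one function. Its linear part
is solved by an explicit polynomial identity, and the same equation, restricted
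to functions of the Hamiltonian, gives the final reduction.}

\section*{Introduction}

We consider formal vector fields at the origin of $\C^2$ up to formal changes of
coordinates and multiplication by units. The data are as follows.

\medskip

1- The polynomial $h$ has an isolated singularity at the origin, and is
quasi-homogeneous of degree $\delta$ for the field
$R=p_1x\partial_x+p_2y\partial_y$, where $p_1,p_2$ are coprime positive integers.
The initial field is
\[
X_0=\delta^{-1}(h_y\partial_x-h_x\partial_y),\qquad\text{of degree }
\delta_0=\delta-p_1-p_2 .
\]
We fix monomials $a_1,\dots,a_\mu$ forming a basis of $\C[[x,y]]/(h_x,h_y)$.

\medskip

2- The formal field $X$ is a \emph{perturbation of $X_0$ with fixed separatrices}:
all the terms of $X-X_0$ have degree $>\delta_0$, and $h$ divides $X(h)$.

\medskip

A formal diffeomorphism is called \emph{fibered} if it is the exponential of a
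multiple of $R$. The normalization has two stages, which are Th\'eor\`eme~2 and
Th\'eor\`eme~6.3 of \cite{Paul}.

\begin{main}[prenormal form]\label{T1}
There are a fibered diffeomorphism $\Phi$ tangent to the identity, a formal unit
$u$ and series $d_1,\dots,d_\mu\in\C[[z]]$ such that
\[
\Phi^*X=u\Bigl(X_0+\sum_{j=1}^{\mu}d_j(h)\,a_j\,R\Bigr),
\]
and each $d_j(h)a_j$ has order $>\delta_0$.
\end{main}

\begin{main}[final reduction]\label{T2}
In such a prenormal form, pick any nonzero coefficient $d_i=cz^m+\cdots$, with
$c\neq0$, and put $n_i=(\deg a_i-\delta_0)/\delta$. Then $\Phi$ can be modified,
remaining fibered and tangent to the identity, so that this coefficient becomes
\[
\frac{c\,z^m}{1+\lambda z^{m+n_i}} .
\]
Here $\lambda=0$ unless $n_i$ is an integer, in which case $n_i\ge0$. We have
$m\ge1$ whenever $\deg a_i\le\delta_0$. A further linear change $\exp(tR)$,
$t\in\C$, makes $c=1$.
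\end{main}

The statement in \cite{Paul} has $m\geq1$ in all cases, and $c=1$ without the
linear change. These are two slips: the example in Section~\ref{final} shows that
neither can be required.

\medskip

The case $h=y^p-x^q$ is due to F.~Loray \cite{Loray}; see also \cite{SZ} for
nilpotent singularities. Paul treats the general case in three steps. A
succession of Lie transformations and multiplications by units reduces the
problem to the cokernel of the derivation $X_0$. This cokernel is computed with a
division lemma, a connection of Gauss--Manin type and index theorems of
Malgrange. The final reduction is obtained from the classification of
one-variable fields on a ramified covering.

Elementary approaches to parts of this scheme are known. The closest to ours is
that of S.~Yakovenko \cite{Yak}, who, following J.-P.~Fran\c coise \cite{Fr},
finds generators of the Brieskorn module (here, the cokernel of $X_0$) by
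inverting the Euler operator on forms and taking primitives. Paul also mentions
another computation of the cokernel, communicated by R.~Sch\"afke, which again
uses a division lemma. Normal forms with a Hamiltonian initial part are further
studied in \cite{BV,AFGR}, by splitting fields into conservative and dissipative
parts.

\medskip

The proof below rests on two formulas.

\medskip

i) Formula (\ref{E}) gives the exact effect of a fibered transformation on the
foliation. Both theorems are obtained by comparing coefficients in it. No Lie
bracket, infinite composition or ramified covering is needed.

\medskip

ii) Formula (\ref{D}) is a polynomial identity which solves the linear part of
(\ref{E}). No differential form, primitive or dimension count is needed.

\medskip

Several ideas are borrowed. Formula (\ref{D}) is a closed form of the division
lemmas of \cite{Yak} and \cite[Lemme 4.2]{Paul}, and the induction which follows
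it is the one in \cite{Yak}. The use of fibered transformations comes from
\cite{Loray,Paul}, and formula (\ref{act}) is in \cite[\S6]{Paul}. To our
recollection, a scalar conjugacy equation similar to (\ref{E}) is used for the
cusp $y^2-x^3$ by M.~Canalis-Durand and R.~Sch\"afke \cite{CS} in their study of
summability. Our contribution is to derive the whole general theorem directly
from the two formulas. None of the works cited is used in the proof, which
occupies Sections \ref{pert} to \ref{final}. Section~\ref{compl}, which is not
needed for it, recovers the rest of Paul's description of the cokernel.

\tableofcontents

\section*{Notations}

\begin{itemize}
\item $\Oh=\C[[x,y]]$, and $J=(h_x,h_y)$ is the Jacobian ideal.
\item $\cP_k$ is the space of quasi-homogeneous polynomials of degree $k$, that
is, with $R(f)=kf$. It is zero for $k<0$. A field has degree $l$ if it maps each
$\cP_k$ into $\cP_{k+l}$.
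\item A series is written $f=\sum f_k$ with $f_k\in\cP_k$. Its order $\nu(f)$ is
the least $k$ with $f_k\ne0$.
\item $\Phi^*X$ is defined by $(\Phi^*X)(f\circ\Phi)=X(f)\circ\Phi$, and $\exp Z$
by $f\circ\exp Z=e^Z(f)$.
\end{itemize}

\section{Perturbations with fixed separatrices}\label{pert}

Since $J$ has finite codimension, $h_x$ and $h_y$ are coprime in the factorial
ring $\Oh$.

\begin{lem}\label{split}
We have $X=a\,(X_0+bR)$, where $a$ is a unit and $\nu(b)>\delta_0$.
\end{lem}

\begin{proof}
Write $X(h)=\delta\tilde b h$. As $X(h)=(X-X_0)(h)$, we have
$\nu(\tilde b)>\delta_0$. The field $X-\tilde bR$ annihilates $h$, and $h_x,h_y$
are coprime, so $X-\tilde bR=aX_0$ for some $a\in\Oh$. The terms of degree
$\delta_0$ give $a(0)=1$. Take $b=\tilde b/a$.
\end{proof}

\section{Prenormalization of foliations}

For $\beta\in\Oh$, consider the formal diffeomorphism
\[
\Phi_\beta(x,y)=(e^{p_1\beta}x,\ e^{p_2\beta}y).
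\]
It satisfies $f\circ\Phi_\beta=e^{k\beta}f$ for $f\in\cP_k$. In particular
\begin{equation}\label{comp}
\Phi_\beta\circ\Phi_\gamma=\Phi_{\gamma+\beta\circ\Phi_\gamma}.
\end{equation}

\begin{lem}\label{fib}
If $\beta(0)=0$, then $\Phi_\beta$ is tangent to the identity and fibered.
\end{lem}

\begin{proof}
The first claim is clear. Let $Z=BR$ with $B(0)=0$. The series $x_t=e^{tZ}(x)$
satisfies $\dot x_t=p_1e^{tZ}(B)\,x_t$, and similarly for $y$ with $p_2$.
Integrating over $[0,1]$ gives $\exp Z=\Phi_\beta$ with
$\beta=\sum_{j\ge0}Z^j(B)/(j+1)!$. Here $\beta_n-B_n$ depends only on
$B_1,\dots,B_{n-1}$, so every $\beta$ with $\beta(0)=0$ is obtained.
\end{proof}

\begin{lem}[conjugacy equation]\label{conj}
For $\beta,b,N\in\Oh$, we have $\Phi_\beta^*(X_0+bR)=e^{\delta_0\beta}(X_0+NR)$
if and only if
\begin{equation}\label{E}
X_0(\beta)+\bigl(1+R(\beta)\bigr)N=e^{-\delta_0\beta}\;b\circ\Phi_\beta .
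\end{equation}
\end{lem}

\begin{proof}
Put $Y=X_0+NR$. For $f\in\cP_k$ we have $X_0(f)\in\cP_{k+\delta_0}$, hence
\begin{align*}
e^{\delta_0\beta}\,Y(f\circ\Phi_\beta)
&=e^{(k+\delta_0)\beta}\bigl[X_0(f)+kf\,\bigl(N+Y(\beta)\bigr)\bigr],\\
\bigl((X_0+bR)(f)\bigr)\circ\Phi_\beta
&=e^{(k+\delta_0)\beta}\bigl[X_0(f)+kf\,e^{-\delta_0\beta}\,b\circ\Phi_\beta\bigr].
\end{align*}
These agree for $f=x$ and $f=y$ exactly when (\ref{E}) holds.
\end{proof}

\begin{lem}[prenormalization]\label{pre}
Let $W_k\subset\cP_k$ be subspaces such that
$\cP_k=W_k+X_0(\cP_{k-\delta_0})$ for all $k>\delta_0$. If $\nu(b)>\delta_0$, then
(\ref{E}) has a solution with $\beta(0)=0$ and $N=\sum_{k>\delta_0}N_k$,
$N_k\in W_k$.
\end{lem}

\begin{proof}
The equation reads
\begin{equation}\label{E2}
X_0(\beta)+N=\sum_{k>\delta_0}e^{(k-\delta_0)\beta}\,b_k-N\,R(\beta).
\end{equation}
Both sides vanish in degrees $\le\delta_0$. In degree $\delta_0+n$, the left side
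is $X_0(\beta_n)+N_{\delta_0+n}$, while the right side involves only the $\beta_j$
and $N_{\delta_0+j}$ with $j<n$. The hypothesis lets us choose $\beta_n$ and
$N_{\delta_0+n}$ successively for $n=1,2,\dots$
\end{proof}

\section{The cokernel of the Hamiltonian derivation}

From now on, $W_k$ is the span of the products $h^la_j$ of degree $k$. Euler's
identity $p_1xh_x+p_2yh_y=\delta h$ gives
\begin{equation}\label{euler}
h\,\partial_x=\delta^{-1}h_x\,R+p_2y\,X_0,\qquad
h\,\partial_y=\delta^{-1}h_y\,R-p_1x\,X_0 .
\end{equation}

\begin{prop}\label{span}
For every $k$, we have $\cP_k=W_k+X_0(\cP_{k-\delta_0})$.
\end{prop}

\begin{proof}
Let $f\in\cP_k$. Decomposing $f$ modulo $J$ and keeping the terms of degree $k$,
we get
\begin{equation}\label{div}
f=w+Ah_x+Bh_y,\qquad A\in\cP_{k-\delta_0-p_2},\quad B\in\cP_{k-\delta_0-p_1},
\end{equation}
where $w$ is a linear combination of the $a_j$ of degree $k$. If $k\le\delta_0$,
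then $A=B=0$ and we are done. Otherwise, apply the first field in (\ref{euler}) to
$A$ and the second to $B$, and add. Since $X_0(x)=h_y/\delta$ and
$X_0(y)=-h_x/\delta$, the result is
\begin{equation}\label{D}
\frac{k-\delta_0}{\delta}\,(Ah_x+Bh_y)=h\,(A_x+B_y)+X_0(p_1xB-p_2yA).
\end{equation}
Thus $f=w+h\tilde f+X_0(v)$ with $\tilde f\in\cP_{k-\delta}$ and
$v\in\cP_{k-\delta_0}$. We conclude by induction on $k$, because
$hW_{k-\delta}\subset W_k$ and $X_0$ commutes with multiplication by $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Write $X=a(X_0+bR)$ by Lemma~\ref{split}. Proposition~\ref{span} and
Lemma~\ref{pre} give a solution of (\ref{E}) with $\beta(0)=0$ and
$N=\sum d_j(h)a_j$, in which only products $h^la_j$ of degree $>\delta_0$ occur.
By Lemmas \ref{fib} and \ref{conj}, we can take $\Phi=\Phi_\beta$ and
$u=e^{\delta_0\beta}\,a\circ\Phi_\beta$.
\end{proof}

\section{Final reduction}\label{final}

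Take $b=\sum d_j(h)a_j$ and $\gamma=g(h)/\delta$, with $g\in\C[[z]]$. Then
$X_0(\gamma)=0$, $R(\gamma)=hg'(h)$ and $h\circ\Phi_\gamma=he^{g(h)}$. By
(\ref{E}), the map $\Phi_\gamma$ transforms the prenormal form $X_0+bR$, up to a
unit, into the prenormal form with coefficients
\begin{equation}\label{act}
\tilde d_j(z)=\frac{e^{n_jg}\,d_j(ze^g)}{1+zg'},\qquad
n_j=\frac{\deg a_j-\delta_0}{\delta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $d_i=cz^mV(z)$ with $V(0)=1$, and put $s=m+n_i$. Since
$\nu(d_i(h)a_i)>\delta_0$, we have $s>0$; so $m\ge1$ if $n_i\le0$. Since
$\delta_0<\delta$, we have $n_i>-1$; so $n_i\ge0$ if it is an integer. When $s$ is
not an integer, we set $\lambda=0$.

By (\ref{act}), the condition $\tilde d_i=cz^m/(1+\lambda z^s)$ reads
\begin{equation}\label{BB}
1+zg'=(1+\lambda z^s)\,e^{sg}\,V(ze^g).
\end{equation}
We look for $g=\sum_{r\ge1}g_rz^r$. The coefficient of $z^r$ in (\ref{BB}) gives
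\[
(r-s)\,g_r=F_r\quad(r\ne s),\qquad\qquad 0=\lambda+F_s\quad(r=s),
\]
where $F_r$ depends only on $g_1,\dots,g_{r-1}$ and, when $r>s$, on $\lambda$.
These equations determine the $g_r$ in turn. At $r=s$, which occurs only if $n_i$
is an integer, we take $\lambda=-F_s$ and $g_s=0$.

By (\ref{comp}) and Lemma~\ref{fib}, the composite $\Phi_\beta\circ\Phi_\gamma$ is
fibered and tangent to the identity. Finally, (\ref{act}) with the constant
$g=\delta t$ shows that $\Phi_t=\exp(tR)$ multiplies $c$ and $\lambda$ by
$e^{s\delta t}$. As $s\neq0$, a suitable $t$ makes $c=1$.
\end{proof}

{\bf Example.} (The cusp $h=y^2-x^3$.) Here $(p_1,p_2)=(2,3)$, $\delta=6$,
$\delta_0=1$ and $(a_1,a_2)=(1,x)$. Let $X=X_0+2xR$. The fibered transformations
tangent to the identity are the $\Phi_\beta$ with $\beta(0)=0$. Since $\cP_1=0$,
the part of degree $2$ of (\ref{E2}) is $N_2=b_2=2x$, whatever $\beta$ is. Hence
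every prenormal form of $X$ reached in this way has $d_2(0)=2$. For this
coefficient, $m=0$ and $c=2$.

\section{Freeness of the cokernel and uniqueness}\label{compl}

The proofs above needed only that the $a_j$ generate the cokernel. The same
identities yield the complete statement \cite[Th\'eor\`eme 4.1]{Paul}.

\begin{prop}\label{free}
The kernel of $X_0$ on $\Oh$ is $\C[[h]]$, and its cokernel is a free
$\C[[h]]$-module with basis $a_1,\dots,a_\mu$. The same holds on $\C\{x,y\}$, with
$\C\{h\}$ in place of $\C[[h]]$.
\end{prop}

\begin{proof}
Let $v\in\cP_l$ with $l>0$, and suppose that $h$ divides $X_0(v)$. By
(\ref{euler}), $h$ divides $vh_x$ and $vh_y$, so it divides $v$. Arguing degree by
degree, we get for any series $v$ that $h\mid X_0(v)$ implies $h\mid v-v(0)$.

Now suppose that $\sum d_j(h)a_j=X_0(v)$. The right side lies in $J$, so all the
$d_j(0)$ vanish. Then $h$ divides $X_0(v)$, and $v=v(0)+h\tilde v$. Dividing by $h$
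gives a relation of the same kind between the $d_j(z)/z$ and $\tilde v$. By
iteration, all the $d_j$ are zero and $v\in\C[[h]]$. With Proposition~\ref{span},
this proves the formal statement.

For the convergent statement, let $\|\cdot\|$ be the sum of the moduli of the
coefficients. A series $f$ converges if and only if $\|f_k\|$ grows at most
geometrically. As in \cite{Yak}, we can arrange in (\ref{div}) that
$\|w\|+\|A\|+\|B\|\le C\|f\|$ with $C$ independent of $k$. Indeed, it suffices to
treat monomials, and all but finitely many of them are monomial multiples of
$x^\mu$ or $y^\mu$, which belong to $J$. Since
$\|A_x+B_y\|\le(k-\delta_0)(\|A\|+\|B\|)$ for $k>\delta_0$, formula (\ref{D}) gives
\[
\|w\|+\|\tilde f\|+\|v\|\le C'\|f\|,
\]
with $C'$ independent of $k$. The induction in Proposition~\ref{span} has at most
$k+1$ steps, and $\|hv\|\le\|h\|\,\|v\|$. So the decomposition of $f_k$ has
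coefficients bounded by $M^{k+1}\|f_k\|$ for a fixed $M$. A convergent $f$ is
therefore of the form $\sum d_j(h)a_j+X_0(v)$ with $d_j$ and $v$ convergent.
Freeness follows from the formal case. So does the description of the kernel: if
$g(h)$ converges, then $g$ converges, as one sees by restricting to a curve
$\tau\mapsto(\tau^{p_1}x_0,\tau^{p_2}y_0)$ with $h(x_0,y_0)\ne0$.
\end{proof}

We end with two comments on the final reduction.

\medskip

i) Formula (\ref{act}) describes all the freedom left by fibered transformations
tangent to the identity. Suppose that $\Phi_\beta$, with $\beta(0)=0$, maps a
prenormal form $X_0+bR$ to a unit multiple of another one, $X_0+NR$. Then
(\ref{E2}) holds, by Lemma~\ref{conj} and the linear independence of $X_0$ and $R$
over $\Oh$. If $\beta_1,\dots,\beta_{n-1}$ lie in $\C[h]$, the part of degree
$\delta_0+n$ of (\ref{E2}) shows that $X_0(\beta_n)\in W_{\delta_0+n}$. Then
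$\beta_n\in\C[h]$ by Proposition~\ref{free}. Hence $\beta\in\C[[h]]$.

\medskip

ii) The theorem of Briot and Bouquet states that a formal solution of
$zg'=F(z,g)$ with $g(0)=0$ converges, provided that $F$ is holomorphic and
$F(0,0)=0$. It applies to (\ref{BB}) when $d_i$ converges. We thus recover Paul's
observation that the final reduction creates no divergence. The prenormalization
can diverge, already for the cusp \cite{CS}.

\begin{thebibliography}{9}

\bibitem{AFGR} {\sc A. Algaba, N. Fuentes, C. Garc\'{\i}a, M. Reyes.}
{\em A class of non-integrable systems admitting an inverse integrating factor.}
J. Math. Anal. Appl. {\bf 420} (2014), p. 1439--1454.

\bibitem{BV} {\sc V. V. Basov, A. S. Vaganyan.}
{\em Generalized normal forms of two-dimensional autonomous systems with a
Hamiltonian unperturbed part.} arXiv:1205.6502 (2012).

\bibitem{CS} {\sc M. Canalis-Durand, R. Sch\"afke.}
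{\em Divergence and summability of normal forms of systems of differential
equations with nilpotent linear part.}
Ann. Fac. Sci. Toulouse Math. (6) {\bf 13} (2004), p. 493--513.

\bibitem{Fr} {\sc J.-P. Fran\c coise.}
{\em Relative cohomology and volume forms.}
Singularities, Banach Center Publ. {\bf 20} (1988), p. 207--222.

\bibitem{Loray} {\sc F. Loray.}
{\em R\'eduction formelle des singularit\'es cuspidales de champs de vecteurs
analytiques.} J. Differential Equations {\bf 158} (1999), p. 152--173.

\bibitem{Paul} {\sc E. Paul.}
{\em Forme normale formelle d'une perturbation \`a s\'eparatrices fix\'ees d'un
champ hamiltonien quasi-homog\`ene.} arXiv:math/0303216 (2003).

\bibitem{SZ} {\sc E. Str\'o\.zyna, H. \.Zo{\l}\k{a}dek.}
{\em The analytic and formal normal form for the nilpotent singularity.}
J. Differential Equations {\bf 179} (2002), p. 479--537.

\bibitem{Yak} {\sc S. Yakovenko.}
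{\em Bounded decomposition in the Brieskorn lattice and Pfaffian Picard--Fuchs
systems for Abelian integrals.}
Bull. Sci. Math. {\bf 126} (2002), p. 535--554; arXiv:math/0201114.

\end{thebibliography}
\end{document}
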